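\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{On the absence of the Camassa--Holm equation from the scaling limits of water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list the limits that arise from exact gravity water waves when amplitude, length and time are rescaled in a moving frame. We prove that a Schwartz or multi-peakon solution of the Camassa--Holm equation cannot be a small amplitude limit or a long wave limit, on any time interval, unless it is a travelling wave. The small amplitude result also covers the Degasperis--Procesi equation. When amplitude and wavelength are both comparable with the depth, we obtain the same conclusion for all solutions with positive momentum and for generic smooth data.
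\end{abstract}

\section{Introduction}

The family of equations
\begin{equation}\label{CH}
U_T-U_{TXX}+2\omega U_X+(b+1)UU_X=bU_XU_{XX}+UU_{XXX}
\end{equation}
contains the integrable equations of Camassa and Holm ($b=2$, see \cite{FF,CH}) and of Degasperis and Procesi ($b=3$, see \cite{DP}). For $\omega=0$ it has multi-peakon solutions
\begin{equation}\label{peakons}
U=\sum_{j=1}^N p_j(T)e^{-|X-x_j(T)|},
\end{equation}
and smooth solutions can break in finite time \cite{CE}. It is natural to ask whether real water waves behave in this way.

The equation has been derived from the theory of shallow water several times, see \cite{CH,Johnson,DGH}. Constantin and Lannes \cite{CL} proved error estimates in a regime where its characteristic terms are small corrections. Bhatt and Mikhailov \cite{BM} carried the expansion of \cite{DGH} one order further. They observed that the rescaling which makes the terms of (\ref{CH}) comparable makes the discarded terms just as large, and concluded that the equation is not a dominant balance for water waves. Their argument is formal and concerns one expansion. It leaves open whether exact water waves can approach a given solution of (\ref{CH}), in that scaling or in another. The obstacles to asymptotic integrability \cite{HK} are also statements about formal series, and the rigorous results of \cite{CL,Bambusi} are upper bounds on errors. We know of no earlier theorem which excludes solutions of (\ref{CH}) as limits of exact flows.

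The aim of this paper is to prove such a theorem. We let the amplitude, wavelength, time unit and speed of the frame vary freely, and assume only that the surface and the velocity field converge. Section~2 shows that the limit is governed by the Korteweg--de Vries (KdV) equation, the linearised water wave equation, the Saint-Venant system or the water wave equations themselves. Section~3 shows that the Camassa--Holm dynamics is incompatible with each of them. In the first three cases this holds for every Schwartz or multi-peakon solution other than a travelling wave, including the solutions which break. The fourth case contains the rescaling discussed in \cite{BM}. It has no small parameter, so no expansion can decide it. There we show that collisions of solitons and of peakons violate the law of motion of the centre of mass, and that radiation violates the dispersion law.

We use several known tools: harmonic test functions \cite{AFM,Oliveras}, the centre of mass law \cite{BO}, analyticity of trajectories in time \cite{GS}, and Lax's Riccati equation \cite{Lax}. In the fourth case we also use the long-time asymptotics of \cite{BKST,ET,Matsuno}.

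\section{Scaling limits of the water wave equations}

We consider irrotational flow without surface tension, in units where gravity and the undisturbed depth equal $1$. The potential $\phi$ and the elevation $\eta$ satisfy
\begin{gather*}
\Delta\phi=0\quad(0<z<1+\eta),\qquad \phi_z=0\quad(z=0),\\
\eta_t+\phi_x\eta_x=\phi_z,\qquad \phi_t+\tfrac12|\nabla\phi|^2+\eta=0\quad(z=1+\eta).
\end{gather*}
A \emph{water wave} is a smooth solution for which $\eta$ and $\nabla\phi$ are continuous in $t$ with values in $L^2$, and $\eta,\nabla\phi,\phi_t$ and their derivatives are bounded on compact time intervals.

A \emph{scaling} consists of real numbers $a\ne0$, $\delta>0$, $\theta>0$ and $c$. We put
\[
X=\delta(x-ct),\quad T=\theta\delta t,\quad \eta=a\zeta(X,T),\quad \nabla\phi=a\,(w,v)(X,z,T),
\]
and extend $(w,v)$ by zero above the surface. Thus $a$ is the amplitude and $1/\delta$ is the wavelength.

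\begin{definition}
A function $U(X,T)$ is a \emph{limit of water waves} on an open interval $I$ if there are water waves and scalings $(a_n,\delta_n,\theta_n,c_n)$, with $a_n$ and $\delta_n$ bounded, such that $\zeta_n\to U$ in $L^2\cap L^\infty$ and $(w_n,v_n)$ converges in $L^2(\R\times\R_+)$, both uniformly on compact subsets of $I$.
\end{definition}

No rate of convergence is required, and the limiting velocity is not prescribed. A change of unknown that tends to the identity has no effect on $U$. The justification theorems for the KdV and Saint-Venant equations \cite{Craig,AL} give limits of this type.

Passing to a subsequence, we assume that the parameters have limits $a,\delta,\theta,c$, the last two possibly infinite. If $a\neq0$ we always assume that
\begin{equation}\label{depth}
\inf\,(1+aU)>0 ,
\end{equation}
so that the limiting surface stays above the bottom. A \emph{travelling wave} is a function $U_0(X-sT)$, possibly zero.

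\subsection{Exact identities}

Fix a water wave and a scaling. Let $H=1+a\zeta$, $\Psi=\int_0^z w\,dz'$ and $q=\int_0^Hw\,dz$. Conservation of mass reads
\begin{equation}\label{mass}
\theta\zeta_T-c\zeta_X+q_X=0 .
\end{equation}
In the fluid we have
\begin{equation}\label{dir}
(w,v)=(\Psi_z,-\delta\Psi_X),\quad \delta^2\Psi_{XX}+\Psi_{zz}=0,\quad \Psi|_{z=0}=0,\quad\Psi|_{z=H}=q .
\end{equation}

Below $f(X)$ is a real function with $\hat f\in C_c^\infty$, and $D=-i\partial_X$. Put
\[
\varphi=\cosh(\delta zD)f,\qquad \sigma=\frac{\sinh(\delta zD)}{\delta D}f ,
\]
so that $\sigma_z=\varphi$ and $\varphi_z=-\delta^2\sigma_{XX}$. In the physical variables $\varphi$ is harmonic and $\varphi_z=0$ at the bottom. The pressure $p$ vanishes at the surface, so $\nabla p\cdot\nabla\varphi$ integrates to zero over the fluid. With $\mathbf u=\nabla\phi$, the transport theorem and the Euler equations therefore give
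\begin{align*}
\frac d{dt}\iint\varphi&=\iint(\varphi_t+\mathbf u\cdot\nabla\varphi),\\
\frac d{dt}\iint\mathbf u\cdot\nabla\varphi&=\iint\big(\mathbf u\cdot\nabla\varphi_t+\nabla^2\varphi(\mathbf u,\mathbf u)-\varphi_z\big),
\end{align*}
where the integrals are over the fluid. We subtract the contribution of the strip $0<z<1$ and introduce
\begin{align*}
M[f]&=\int_\R\!\int_0^1\zeta\,\varphi(X,1+sa\zeta)\,ds\,dX,\\
G[f]&=\int_\R\!\int_0^1\zeta\,\sigma_{XX}(X,1+sa\zeta)\,ds\,dX,\\
J[f]&=\iint(w\varphi_X-\delta v\sigma_{XX})\,dX\,dz,\\
Q[f]&=\iint\big((w^2-v^2)\varphi_{XX}-2\delta wv\sigma_{XXX}\big)\,dX\,dz .
\end{align*}
The two identities become
\begin{equation}\label{first}
\theta M[f]_T+cM[f']=J[f],\qquad \theta J[f]_T+cJ[f']=G[f]+aQ[f].
\end{equation}
Elimination of $J$ gives
\begin{equation}\label{second}
\theta^2M[f]_{TT}+2\theta cM[f']_T+c^2M[f'']=G[f]+aQ[f].
\end{equation}
The four functionals make sense also for $a=0$ and $\delta=0$. They are continuous under the convergence in the Definition.

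\subsection{The possible limits}

\begin{proposition}\label{limits}
Let $U$ be a limit of water waves which is not a travelling wave. Then $\theta$ and $c$ are finite, and \eqref{mass}--\eqref{second} hold weakly with $\zeta=U$. One of the following cases occurs.
\begin{enumerate}
\item[\rm(K)] $a=\delta=\theta=0$, $c^2=1$, and for some $(\vartheta,\gamma,\alpha,\beta)\neq0$
\begin{equation}\label{kdv}
\vartheta U_T+\big(\gamma U+\tfrac\alpha2U^2+\beta U_{XX}\big)_X=0 .
\end{equation}
\item[\rm(L)] $a=0$, $\theta>0$, and with $K=\tanh(\delta D)/(\delta D)$
\begin{equation}\label{lin}
(\theta\partial_T-c\partial_X)^2U=KU_{XX}.
\end{equation}
\item[\rm(S)] $a\neq0$, $\delta=0$, $\theta>0$, and $(U,q)$ solves the Saint-Venant system, which consists of \eqref{mass} and
\begin{equation}\label{sv}
\theta q_T-cq_X+\big(U+\tfrac a2U^2+aq^2/H\big)_X=0 .
\end{equation}
\item[\rm(E)] $a\ne0$ and $\delta>0$, so that \eqref{mass}--\eqref{second} retain all their terms.
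\end{enumerate}
\end{proposition}

\begin{proof}
The fluxes $q_n$ converge in $L^2$. If $\theta_n+|c_n|\to\infty$, we divide (\ref{mass}) by this number. In the limit a nontrivial combination of $U_T$ and $U_X$ vanishes, so $U$ is a travelling wave. Hence $\theta$ and $c$ are finite, and (\ref{mass}), (\ref{first}), (\ref{second}) pass to the limit. So does (\ref{dir}), because the surfaces converge uniformly. If $\delta=0$, it gives $v=0$ and $w=q/H$. If $\delta>0$, then $\Psi$ is the unique $H^1$ solution of this Dirichlet problem.

Let $a\ne0$ and $\delta=0$. The second equation in (\ref{first}) is then (\ref{sv}). If $\theta=0$, we get $q=cU$ and $(1-c^2)U+\frac a2U^2+ac^2U^2/H=0$. This equation has finitely many roots and $U$ is continuous, so $U=0$.

Let $a=0$. Then (\ref{second}) is (\ref{lin}). If $\theta=0$, it forces $U=0$ unless $\delta=0$ and $c^2=1$.

In this last case $q=cU$, so $Q_n[f]\to\langle U^2,f''\rangle$. Before the limit we have
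\begin{align*}
M_n[f]&=\langle\zeta_n,f-\tfrac12\delta_n^2f''\rangle+O(\delta_n^4+|a_n|\delta_n^2),\\
G_n[f]&=\langle\zeta_n,f''-\tfrac16\delta_n^2f''''\rangle+\tfrac12a_n\langle\zeta_n^2,f''\rangle+O(\delta_n^4+|a_n|\delta_n^2).
\end{align*}
Insert these into (\ref{second}) and divide by $\epsilon_n=\theta_n+|1-c_n^2|+|a_n|+\delta_n^2$. Along a subsequence we obtain (\ref{kdv}), tested against $f'$, with
\[
(\vartheta,\gamma,\alpha,\beta)=\lim\epsilon_n^{-1}\big(2c_n\theta_n,\ 1-c_n^2,\ 3a_n,\ \delta_n^2/3\big)\ne0 .\qedhere
\]
\end{proof}

\section{The Camassa--Holm equation and its incompatibility with the limits}

We write (\ref{CH}) in the form
\begin{equation}\label{nonloc}
U_T+\big(\tfrac12U^2+P\big)_X=0,\qquad P-P_{XX}=2\omega U+\tfrac b2U^2+\tfrac{3-b}2U_X^2 ,
\end{equation}
and put $m=U-U_{XX}$. We call a solution \emph{admissible} if it is a smooth solution in the Schwartz class, or if $\omega=0$ and it is a multi-peakon (\ref{peakons}) with coefficients of any signs.

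By the standard local theory (see \cite{CE,EY}), an admissible solution is unique and can be continued in its class as long as $U_X$ stays bounded. Its maximal interval of existence will be called its \emph{lifespan}. The integral $\int U\,dX$ is conserved, and for $b=2$ so is $\int(U^2+U_X^2)\,dX$. Condition (\ref{depth}) is understood over the whole lifespan.

\begin{theorem}
Let $U$ be an admissible solution of \eqref{CH} which is a limit of water waves on some open time interval. Then $U$ is a travelling wave in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $a=0$ and $b\ge0$.
\item[\rm(ii)] $a\neq0$, $\delta=0$ and $b=2$.
\item[\rm(iii)] $a\ne0$, $\delta>0$, $\theta>0$, $b=2$, and the momentum is positive: either $\omega>0$ and $m+\omega>0$, or $\omega=0$ and $m\ge0$.
\end{enumerate}
If the positivity assumption in {\rm(iii)} is dropped, $U$ must still satisfy $\int U_XP\,dX=0$ at all times. This excludes an open dense set of Schwartz initial data.
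\end{theorem}

Travelling waves cannot be removed from the statement. For $\theta=1$ and $a_n,\delta_n\to0$ neither nonlinearity nor dispersion has time to act, and any profile is simply translated.

In the proof we suppose that $U$ is not a travelling wave and that $0\in I$, and go through the cases of Proposition~\ref{limits}. Since (\ref{CH}) is translation invariant, the profiles $U(\cdot,T)$ are not all translates of one another. Comparison of (\ref{mass}) with (\ref{nonloc}) gives
\begin{equation}\label{flux}
q=cU+\theta\big(\tfrac12U^2+P\big).
\end{equation}

\subsection{Continuation in time}

For the periodic Camassa--Holm equation, the analyticity of trajectories used in the next lemma was proved in \cite{GS}.

\begin{lemma}\label{cont}
The function $\int U^2dX$ is real analytic on the lifespan. Define $q,w,v$ on the lifespan by \eqref{flux} and \eqref{dir}. Then \eqref{second}, and in case {\rm(K)} also \eqref{kdv}, hold on the whole lifespan.
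\end{lemma}

\begin{proof}
Let $y(T,\xi)$ be the flow of $U$, and put $V=U\circ y$ and $\Pi=P\circ y$. With $e=\sgn(\xi-\xi')$ we have $y_T=V$ and
\[
V_T=\tfrac12\int e\,\exp\big(e(y(\xi')-y(\xi))\big)F(\xi')\,d\xi',
\]
where
\[
F=\big(2\omega V+\tfrac b2V^2\big)y_\xi+\frac{(3-b)V_\xi^2}{2y_\xi}.
\]
The function $\Pi$ is given by the same integral without the first factor $e$. Moreover $\partial_\xi V_T=F-y_\xi\Pi$ and $\Pi_\xi=-y_\xi V_T$.

Let $\mathcal B=H^1\cap W^{1,\infty}$. For complex $(y-\xi,V)\in\mathcal B^2$ with $\operatorname{Re}y_\xi\ge\varepsilon>0$, the kernels are bounded by $e^{-\varepsilon|\xi-\xi'|}$. Hence $V_T$ and $\Pi$ are locally bounded holomorphic functions of $(y-\xi,V)$ with values in $\mathcal B$. By the theory of ordinary differential equations in Banach spaces, $y-\xi$, $V$ and $\Pi$ are analytic in $T$.

The test functions $f,\varphi,\sigma$ are entire and decay rapidly in horizontal strips. After the substitution $X=y(T,\xi)$ we see that $\int U^2dX$, $\langle U,f\rangle$, $\langle U^2,f\rangle$, $M[f]$ and $G[f]$ are analytic in $T$.

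The functional $Q$ is needed only if $a\ne0$. Parametrise the fluid by $(y(T,\xi),s(1+aV))$ with $0<s<1$. By (\ref{depth}), the Jacobian matrix and its inverse are analytic in $T$ with values in $L^\infty$. The boundary value $q\circ y$ is analytic with values in $H^1$. For $\delta>0$ the Lax--Milgram theorem shows that the pulled back solution of (\ref{dir}) is analytic with values in $H^1(\R\times(0,1))$. For $\delta=0$ we have $w=q/H$ and $v=0$. In both cases $Q[f]$ is analytic.

The tested equations are thus relations between analytic functions of $T$. They hold on $I$, and therefore on the lifespan.
\end{proof}

\subsection{Waves of small amplitude}

Here we prove (i). In case (K), equations (\ref{kdv}) and (\ref{nonloc}) give
\begin{equation}\label{constraint}
\gamma U+\tfrac\alpha2U^2+\beta U_{XX}=\vartheta\big(\tfrac12U^2+P\big).
\end{equation}
If $\vartheta=0$, the nonzero decaying solutions of (\ref{constraint}) are translates of a single profile, which we have excluded. We therefore normalise $\vartheta=1$. The case $\alpha=\beta=0$ gives a travelling wave. If $\beta\ne0$, then $U_{XX}$ has no point masses, so $U$ is a Schwartz solution. Applying $1-\partial_X^2$ to (\ref{constraint}), we obtain
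\begin{equation}\label{ode}
\mathcal N[U]:=(1-\partial_X^2)\big(\gamma U+\tfrac{\alpha-1}2U^2+\beta U_{XX}\big)-2\omega U-\tfrac b2U^2-\tfrac{3-b}2U_X^2=0 .
\end{equation}

\paragraph{The Hopf equation: $\alpha\ne0$, $\beta=0$.}
Near a point where $U$ is smooth and $U_X\ne0$, equation (\ref{kdv}) gives $X=X_0(U)+(\gamma+\alpha U)T$. Put $r=X_0'(U)+\alpha T$. Then $U_X=1/r$ and $U_{XX}=-X_0''/r^3$, and (\ref{ode}) becomes
\[
-\big(\gamma+(\alpha-1)U\big)X_0''(U)+\big(\alpha+\tfrac{1-b}2\big)r=\big((\gamma-2\omega)U+\tfrac{\alpha-1-b}2U^2\big)r^3 .
\]
The variables $U$ and $r$ vary independently. Hence $\alpha=(b-1)/2$ and $\alpha=b+1$. This gives $b=-3$, a contradiction.

\paragraph{The KdV equation: $\alpha\beta\ne0$.}
Equation (\ref{ode}) is a polynomial system $Y'=\mathsf AY+O(|Y|^2)$ for $Y=(U,U_X,U_{XX},U_{XXX})$. The characteristic polynomial of $\mathsf A$ is even, so the stable manifold of the origin has dimension at most two.

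We first check that $Y$ lies on this manifold, although $\mathsf A$ need not be hyperbolic. Since $Y$ decays faster than any power, variation of constants gives, for some $\varepsilon>0$ and all $X\ge X_1$,
\begin{multline*}
|Y(X)|\le Ce^{-2\varepsilon(X-X_1)}|Y(X_1)|+C\int_{X_1}^Xe^{-2\varepsilon(X-X')}|Y|^2dX'\\
+C\int_X^\infty(1+X'-X)^3|Y|^2dX' .
\end{multline*}
Multiply by $\min(e^{\varepsilon(X-X_1)},L)$ and take the supremum over $X\ge X_1$. For large $X_1$ the integrals are absorbed by the left side. Letting $L\to\infty$ gives exponential decay, locally uniformly in $T$.

Both $U_T$ and $U_X$ solve the linearisation of (\ref{ode}), and at some time they are linearly independent. So the points $Y(X,T)$ fill an open part of the local stable manifold, and this manifold has dimension two. Put
\[
Z[U]=-\big(\gamma U+\tfrac\alpha2U^2+\beta U_{XX}\big)_X .
\]
When higher derivatives are eliminated by (\ref{ode}), the expression $\mathcal N'[U]Z[U]$ becomes a polynomial in $Y$. It vanishes on our solution, where $Z[U]=U_T$. By analyticity it vanishes on the whole complex local stable manifold.

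Let $\kappa$ be a characteristic root with the largest real part. Then $\operatorname{Re}\kappa>0$, and $-n\kappa$ is not a root for $n\ge2$. Hence (\ref{ode}) has a complex solution $S=\sum_{n\ge1}s_ne^{-n\kappa X}$ with $s_1=1$, convergent for large $X$. It lies on the stable manifold, so $Z[S]$ solves the equation linearised at $S$.

A solution of the linearised equation of the form $\sum_{n\ge1}t_ne^{-n\kappa X}$ is determined by $t_1$. Therefore $Z[S]$ is a constant multiple of $S_X$. One integration gives $\beta S_{XX}=\beta\kappa^2S-\frac\alpha2S^2$, whence
\[
S=\frac{3\beta\kappa^2}{\alpha}\sech^2\frac{\kappa(X-X_2)}2
\]
for some complex $X_2$. This meromorphic function satisfies (\ref{ode}) identically. At a pole $X_*$ it behaves as $B(X-X_*)^{-2}$ with $B=-12\beta/\alpha$. The coefficient of $(X-X_*)^{-6}$ in $\mathcal N[S]$ is
\[
-120\beta B-10(\alpha-1)B^2-2(3-b)B^2=(4+2b)B^2\ne0 ,
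\]
which is a contradiction.

\paragraph{The wave equation: case (L) with $\delta=0$.}
Here
\[
U=A_+(X-s_+T)+A_-(X-s_-T),\qquad s_\pm=(\pm1-c)/\theta ,
\]
where $A_\pm=\frac12(U\pm q)|_{T=0}\in\mathcal B$. By Lemma~\ref{cont} this holds on the lifespan. Thus $U_X$ is bounded and the lifespan is $\R$.

Letting $T\to\infty$ in the two moving frames, we find that each wave solves (\ref{nonloc}) separately. So the mixed terms in the equation for their sum vanish. The Fourier transform in the two variables $X-s_\pm T$ gives
\[
(k_1+k_2)\big(1+b+(k_1+k_2)^2-(3-b)k_1k_2\big)\hat A_+(k_1)\hat A_-(k_2)=0 .
\]
Hence $A_+=0$ or $A_-=0$, and $U$ is a travelling wave.

\paragraph{Linear dispersive equations.}
It remains to treat case (L) with $\delta>0$, and case (K) with $\alpha=0\ne\beta$. A multi-peakon can occur only in the first of these. For it, (\ref{lin}) says that
\[
(\theta\partial_T-ick)^2\sum_jp_je^{-ikx_j}=-\frac{k\tanh\delta k}{\delta}\sum_jp_je^{-ikx_j}.
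\]
The left side is entire in $k$. So $\sum p_je^{\kappa x_j}=0$ for all $\kappa=(n+\frac12)\pi/\delta$. Large $n$ then give $U=0$.

For a Schwartz solution we have $U=\sum_\pm e^{-iT\Omega_\pm(D)}A_\pm$ with $A_\pm\in H^\infty$. In case (L),
\[
\theta\Omega_\pm=-ck\pm k\sqrt{K(k)},\qquad A_\pm=\tfrac12\big(U\pm K^{-1/2}q\big)\big|_{T=0}.
\]
In case (K) there is a single term, with $\Omega=\gamma k-\beta k^3$. As before, the lifespan is $\R$.

The functions $\Omega_\pm$ are analytic and not affine. By stationary phase and density, $\|U\|_{W^{1,\infty}}\to0$ as $T\to\infty$. The nonlinear terms of (\ref{nonloc}) therefore tend to zero in $L^2$. With
\[
\Omega_0(k)=\frac{2\omega k}{1+k^2}
\]
this means that $\sum_\pm(\Omega_\pm-\Omega_0)\hat A_\pm e^{-iT\Omega_\pm}\to0$ in $L^2$. Averaging the squared norm over $T$ gives $(\Omega_\pm-\Omega_0)\hat A_\pm=0$. The analytic functions $\Omega_\pm-\Omega_0$ are not identically zero, as their growth at infinity shows. Thus $U=0$, and (i) is proved.

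\subsection{Long waves of finite amplitude}

We now prove (ii), so $b=2$ and we are in case (S).

For a multi-peakon and large $X$ we have $U=E(T)e^{-X}$ and $q=(cE+\theta E')e^{-X}$. The coefficient of $e^{-2X}$ in (\ref{sv}) gives $\frac12E^2+(cE+\theta E')^2=0$, so $E\equiv0$ on $I$. On the other hand, (\ref{nonloc}) gives
\[
E'=\tfrac12\int e^X\big(U^2+\tfrac12U_X^2\big)\,dX .
\]
Hence $U=0$.

Let $U$ be a Schwartz solution. We show that the gradient catastrophe of the Saint-Venant system contradicts the conservation of the $H^1$ norm. By Lemma~\ref{cont} the system holds on the lifespan. Its Riemann invariants and characteristic speeds are
\[
r_\pm=aq/H\pm2(\sqrt H-1),\qquad \Lambda_\pm=(aq/H\pm\sqrt H-c)/\theta .
\]
By (\ref{depth}), (\ref{flux}) and the conservation law, $r_\pm$ are uniformly bounded in $H^1$.

Consider $r_+$; the other invariant is treated in the same way. Let $X(\xi,T)$ be its characteristics, let $r_0$ and $H_0$ be the initial values of $r_+$ and $H$, and put $g=H^{-1/4}\partial_Xr_+$. Along the characteristics, Lax's computation \cite{Lax} gives $\dot g=-\frac3{4\theta}H^{1/4}g^2$. Therefore
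\begin{equation}\label{riccati}
g=\frac{g_0}{d},\qquad X_\xi=\Big(\frac{H_0}H\Big)^{1/4}d,\qquad d(\xi,T)=1+\frac{3g_0(\xi)}{4\theta}\int_0^TH^{1/4}dT' .
\end{equation}
In particular $d>0$ on the lifespan. The $H^1$ bound gives
\begin{equation}\label{bound}
\int\frac{r_0'(\xi)^2}{d(\xi,T)}\,d\xi\le C .
\end{equation}

At least one invariant is not identically zero, and its derivative is negative somewhere. By (\ref{riccati}) the lifespan has a finite upper end $T_+$. So $U_X$ is unbounded as $T\to T_+$. For one of the two families, say the first, there are then points $(\xi_n,T_n)$ with $0<T_n<T_+$ at which $d\to0$.

The function $d$ is Lipschitz in $\xi$, uniformly for $0\le T<T_+$. Indeed, $\partial_\xi H^{1/4}$ is bounded by a multiple of $|r_0'|+X_\xi|\partial_Xr_-|$, and $X_\xi$ is bounded. Also $\dot r_-=(\Lambda_+-\Lambda_-)\partial_Xr_-$ along our characteristic, which crosses each characteristic of the other family at most once. Hence $\int_0^T|\partial_Xr_-|\,dT'$ is bounded by a multiple of the total variation of $r_-(\cdot,0)$.

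By (\ref{riccati}), $|r_0'|$ is bounded below near $\xi_n$, on intervals of a fixed length. The integral in (\ref{bound}) at time $T_n$ is thus at least a positive multiple of $|\log d(\xi_n,T_n)|$. This contradiction proves (ii).

\subsection{Amplitude and wavelength comparable with the depth}

Finally let $b=2$ and consider case (E) with $\theta>0$. The rescaling in \cite{BM} belongs to this case and has $a\omega=10/19$. If $m+\omega>0$, then $U>-\omega$, so (\ref{depth}) holds automatically for that rescaling.

\paragraph{The centre of mass.}
Apply (\ref{first}) to $f_L(X)=Lf(X/L)$, where $f'(0)=1$. As $L\to\infty$,
\[
J[f_L]=\int qf'(X/L)\,dX+O(L^{-1/2}),
\]
while $J[f_L']$, $G[f_L]$ and $Q[f_L]$ are $O(L^{-1/2})$. So $\int q\,dX$ is constant on $I$. By (\ref{flux}),
\[
\int q\,dX=(c+2\omega\theta)\int U\,dX+\frac\theta2\int(U^2+U_X^2)\,dX+\theta\int U^2dX .
\]
The first two integrals on the right are conserved. By Lemma~\ref{cont} we conclude that, on the whole lifespan,
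\begin{equation}\label{centre}
\int U^2dX=\text{const},\qquad \frac{d}{dT}\int XU\,dX=\int\big(\tfrac12U^2+P\big)dX=\text{const}.
\end{equation}
Differentiating the first relation gives $\int U_XP\,dX=0$.

\paragraph{Peakons.}
Let $\omega=0$ and $m\ge0$. The solution is global. By (\ref{centre}), the quantity
\[
\mathcal D(U)=\int(U^2-U_X^2)\,dX=\frac12\iint|X-X'|e^{-|X-X'|}\,m(dX)\,m(dX')
\]
is constant in time.

Eckhardt and Teschl \cite{ET} proved that $U-S\to0$ uniformly in $X$ as $T\to\infty$, where $S=\sum_js_je^{-|X-s_jT-X_j|}$ and the speeds $s_j>0$ are distinct and summable. Both $U-S$ and $(U-S)_{XX}$ are bounded as measures, so $U-S\to0$ in $H^1$. By dominated convergence $\mathcal D(S)\to0$. Thus $\mathcal D(U)=0$, so $m$ is concentrated at one point and $U$ is a single peakon or zero.

The expression $\int U_XP\,dX$ is a continuous cubic form on the Schwartz space and does not depend on $\omega$. We have just seen that $\int U^2dX$ is not conserved for smooth $m>0$ and $\omega=0$. So the form is not identically zero, and its zero set is closed and nowhere dense. This proves the last assertion of the Theorem.

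\paragraph{Solitons.}
Let $\omega>0$ and $m+\omega>0$. The solution is global, and it has scattering data with a reflection coefficient $R$, see \cite{BKST}.

If $R\equiv0$, then $U$ is an $N$-soliton with $N\ge2$. Let $1>\kappa_1>\dots>\kappa_N>0$ be the decay rates of the solitons and put $\ell_i=\artanh\kappa_i$. The $i$-th soliton is symmetric, has speed $s_i=2\omega/(1-\kappa_i^2)$, and satisfies $(s_i-U)U_X^2=U^2(s_i-2\omega-U)$. Integration gives its mass:
\[
\mu_i=4\omega\kappa_ih_i,\qquad h_i=\frac1{1-\kappa_i^2}+\frac{\ell_i}{\kappa_i}.
\]

Matsuno's formulae \cite{Matsuno} express $U$ through finite sums of exponentials. As $T\to\pm\infty$ it splits into the $N$ solitons, with an error that is exponentially small in $L^1((1+|X|)dX)$. By formula (62) of \cite{Matsuno}, the total phase shifts $\Delta_i$ are sums over pairs. With $L_{ij}=\artanh(\kappa_j/\kappa_i)$, a pair $i<j$ contributes
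\[
4(L_{ij}/\kappa_i-\ell_j)\ \text{ to }\Delta_i,\qquad 4(\ell_i-L_{ij}/\kappa_j)\ \text{ to }\Delta_j .
\]

By (\ref{centre}) the function $\int XU\,dX$ is affine in $T$, so $\sum\mu_i\Delta_i=0$. However, $\artanh(\kappa)/\kappa$ is increasing. For $i<j$ we therefore have $h_i>h_j$ and $\kappa_j\ell_i>\kappa_i\ell_j$, and clearly $L_{ij}>\kappa_i\ell_j$. Hence
\begin{align*}
\sum_i\mu_i\Delta_i&=16\omega\sum_{i<j}\big(L_{ij}(h_i-h_j)-\kappa_i\ell_jh_i+\kappa_j\ell_ih_j\big)\\
&>16\omega\sum_{i<j}(L_{ij}-\kappa_i\ell_j)(h_i-h_j)>0 .
\end{align*}
Every collision pushes the centre of mass forward, and this is a contradiction.

\paragraph{Radiation.}
It remains to consider $R\not\equiv0$. We use Theorem 2.1 of \cite{BKST} in the following form. Let $s=X/T$ range over a compact subset of $(-\omega/4,0)\cup(0,2\omega)$. Then, uniformly as $T\to\infty$,
\begin{equation}\label{tail}
U=T^{-1/2}\operatorname{Re}\sum_l\mathcal A_l(s)\,e^{i(k_lX-\Omega_0(k_l)T+\nu_l(s)\log T)}+o(T^{-1/2}).
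\end{equation}
The sum is over the one or two positive roots $k_l(s)$ of $\Omega_0'(k)=s$. The real functions $\nu_l$ are smooth, the amplitudes $\mathcal A_l$ are continuous, and $\mathcal A_l(s)\neq0$ whenever $R(k_l(s)/2)\ne0$.

The linear part of (\ref{second}) is the operator
\[
\mathcal L=(\theta\partial_T-c\partial_X)^2\cosh(\delta D)-\frac{\sinh\delta D}{\delta D}\,\partial_X^2 .
\]
For $\chi\in C_c^\infty(\R)$ put $\Phi(X_0,T_0)=\langle\mathcal LU,f(X-X_0)\chi(T-T_0)\rangle$. We claim that
\begin{equation}\label{L1}
\sup_{T_0}\int|\Phi(X_0,T_0)|\,dX_0<\infty .
\end{equation}

By Lemma~\ref{cont}, identity (\ref{second}) holds for all $T$. It expresses $\Phi$ through $Q$ and the nonlinear parts of $M$ and $G$, with the time derivatives moved to $\chi$. At each time these terms are bounded by the convolution of a fixed integrable function of $X$ with $U^2+\int(w^2+v^2)\,dz$. The integral of this density is bounded uniformly in $T$. For the velocity this follows from Dirichlet's principle for (\ref{dir}) with the trial function $qz/H$, because $U$ and $q$ are bounded in $H^1$. This proves (\ref{L1}).

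On the wave $e^{i(kX-\Omega_0(k)T)}$ the operator $\mathcal L$ acts as multiplication by
\[
\lambda(k)=\delta^{-1}k\sinh\delta k-\big(\theta\Omega_0(k)+ck\big)^2\cosh\delta k .
\]
Since $\tanh$ is not rational, $\lambda$ has isolated zeros. Choose a branch $l$ and a short interval of velocities $s$ on which $\mathcal A_l(s)\lambda(k_l(s))\ne0$. Choose $f$ and $\chi$ so that $\hat f(k_l)\hat\chi(\Omega_0(k_l))\neq0$ there and $\hat f$ vanishes on the other branch.

Now insert (\ref{tail}) into $\Phi$, with $s=X_0/T_0$ in a smaller interval. The region $|X-X_0|>T_0^{1/4}$ contributes $o(T_0^{-1/2})$, because the test function decays rapidly. In the rest of its support, each phase in (\ref{tail}) differs from its value at $(X_0,T_0)$ by $k_l(X-X_0)-\Omega_0(k_l)(T-T_0)+o(1)$. Therefore
\[
\Phi=T_0^{-1/2}\operatorname{Re}\big(\mathcal C(s)e^{i\Theta(X_0,T_0)}\big)+o(T_0^{-1/2}),
\]
where $\mathcal C$ is continuous and nowhere zero, and $\partial_{X_0}\Theta=k_l(s)+o(1)$. The range of $X_0$ has length proportional to $T_0$. So $\int|\Phi|\,dX_0$ grows at least as fast as $T_0^{1/2}$. This contradicts (\ref{L1}) and completes the proof of the Theorem.

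\section{Conclusion}

The Camassa--Holm equation is not a dominant balance of irrotational gravity water waves. This was argued formally in \cite{BM} for one expansion. We have proved it for exact flows, in every limit of small amplitude and every limit of long waves, on arbitrarily short time intervals. In particular, these limits contain no interaction of its peakons and none of its breaking solutions. At finite amplitude and wavelength the conclusion holds for all solutions with positive momentum and for generic smooth data.

Some cases at finite amplitude and wavelength remain open. We have not excluded solutions which fail the positivity condition and yet satisfy $\int U_XP\,dX\equiv0$. We have not treated $\theta=0$ there, nor changes of unknown that stay away from the identity. Vorticity and surface tension are also outside the scope of this paper.

The Theorem does not conflict with the error estimates of \cite{CL}. Their regime falls under case (K), where the terms that distinguish the Camassa--Holm equation from the KdV equation vanish in the limit. As corrections, those terms do improve the accuracy of the approximation.

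\end{document}
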